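\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\W}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\ind}{{\uparrow}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Stable plethysm coefficients from one determinant expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman, Paget and Wildon used the ramified partition algebra to obtain a
positive formula for the multiplicity of $s_\lambda$ in $s_\nu\circ s_{(m)}$,
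valid once $m$ and the first parts of $\nu$ and $\lambda$ exceed explicit
bounds. We prove their theorem, with the same bounds, by expanding the
determinant that defines a Schur polynomial along one row. The resulting
identity is applied once to $\lambda$ and once to $\nu$. The argument also
gives a positive formula with no hypothesis on $m$, and shows that the bounds
are sharp for every choice of the lower rows of $\nu$.
\end{abstract}

\maketitle

\section{Introduction}

The \textsf{plethysm coefficient} $p(\nu,\mu,\lambda)=\langle s_\nu\circ
s_\mu,s_\lambda\rangle$ is a multiplicity in the composite of two Schur
functors. A combinatorial rule for these numbers has long been sought
\cite{Stanley}, and they are best understood when the partitions have long
first rows. For a partition $\lambda$ we write
$\lambda[N]=(N-|\lambda|,\lambda_1,\lambda_2,\ldots)$. This is a partition
exactly when $|\lambda|+\lambda_1\le N$, where $\lambda_1=0$ if
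$\lambda=\varnothing$. The letters $m$ and $n$ always denote positive integers.

Our purpose is to give a short proof of the following theorem of Bowman, Paget
and Wildon \cite[Theorem~A]{BPW}.

\begin{thmA}
Let $\beta\vdash b$ and $\kappa\vdash r$, and suppose that $\beta[n]$ and
$\kappa[mn]$ are partitions. If $m\ge r-b+[\beta\ne\varnothing]$ and
$n\ge r+\beta_1$, then $p(\beta[n],(m),\kappa[mn])$ equals
\begin{equation}\label{eq:main}
\sum_{(\gamma,\epsilon)\in\MP_b(r)}\ \sum_{\beta^i\vdash c_i}
c^{\beta}_{\beta^1,\beta^2,\ldots}
\Bigl[\Bigl(\bigl(\bigotimes_{i}
\Inf_{\W_{c_i}}^{\W_i\wr\W_{c_i}}\Sp^{\beta^i}\bigr)\ind^{\W_{|\gamma|}}
\otimes\C_{\Stab(\epsilon)}\ind^{\W_{|\epsilon|}}\Bigr)\ind^{\W_r}
:\Sp^{\kappa}\Bigr].
\end{equation}
In particular it does not depend on $m$ or $n$ in this range.
\end{thmA}

The notation is as follows.
\begin{itemize}
\item $[\beta\ne\varnothing]$ is $1$ if $\beta$ is non-empty and $0$ otherwise.
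\item $\MP_b(r)$ is the set of pairs of partitions $(\gamma,\epsilon)$ with
$|\gamma|+|\epsilon|=r$ in which $\gamma$ has exactly $b$ parts and
$\epsilon$ has no part equal to $1$.
\item $c_i$ is the number of parts of $\gamma$ equal to $i$, and the inner sum
chooses a partition $\beta^i$ of $c_i$ for each $i\ge1$.
\item $c^{\beta}_{\beta^1,\beta^2,\ldots}=\langle s_\beta,\prod_i
s_{\beta^i}\rangle$ is a generalised Littlewood--Richardson coefficient.
\item $\Sp^\lambda$ is a Specht module, $\Inf$ is inflation and $\ind$ is
induction.
\item $\Stab(\epsilon)\cong\prod_j\W_j\wr\W_{e_j}$ is the stabiliser in
$\W_{|\epsilon|}$ of a set-partition of type $\epsilon$, where $e_j$ is the
number of parts of $\epsilon$ equal to $j$.
\end{itemize}

\subsection{Removing the hypothesis on $m$}
What we actually prove is a little more general.

\begin{thmB}
Let $\beta\vdash b$ and $\kappa\vdash r$, and suppose that $\beta[n]$ and
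$\kappa[mn]$ are partitions. If $n\ge r+\beta_1$, then
$p(\beta[n],(m),\kappa[mn])$ is given by \eqref{eq:main} with the outer sum
restricted to those $(\gamma,\epsilon)$ whose parts are all at most $m$.
\end{thmB}

The bound on $m$ in Theorem~A simply ensures that this restriction excludes
nothing.

\subsection{Earlier work}
The existence of stable limits goes back to Weintraub \cite{Weintraub},
Carr\'e and Thibon \cite{CT}, and Brion \cite{Brion}, who also gave bounds and
a representation-theoretic description of stable multiplicities. Combinatorial
proofs of stability were found by Colmenarejo \cite{Colmenarejo} and by Paget
and Wildon \cite{PW}. For $\beta=\varnothing$ the formula \eqref{eq:main} is
due to Manivel \cite{Manivel}, and Bowman and Paget \cite{BP} reproved it with
the partition algebra.

The only earlier proof of Theorem~A for general $\beta$ that we know is the
one in \cite{BPW}. It passes through two Schur--Weyl dualities, proves that
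certain standard modules for the ramified partition algebra are simple, and
decomposes their restrictions to the partition algebra. We neither use nor
reprove those results on diagram algebras (Theorems B, C and~D of \cite{BPW}).

Two other papers are closer to ours in method. Carr\'e and Thibon \cite{CT}
introduced the idea of proving stability of plethysms by stripping off first
rows with vertex operators. Our Lemma~\ref{lem:row} is classical: it is a
finite-variable form of the identity behind Bernstein's vertex operator
(compare \cite[I.5, Example~29]{Macdonald}). More recently, Sarkar
\cite{Sarkar} gave an elementary treatment of the case $\beta=\varnothing$,
using signed sums of vector-partition functions, and enlarged the stable range
in that case. His deletion of the first coordinate of a vector partition and
his Vandermonde identity for shift operators are counterparts of step~(a)
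below.

Our contribution is the observation that two applications of
Lemma~\ref{lem:row} give the whole of Theorem~A. Its leading term gives the
positive formula, and the degree of its next term gives the bound on $n$.

\subsection{Structure of the paper}
Let $M$ be the set of monomials of degrees $1,\ldots,m$ in $x_1,\ldots,x_{mn}$,
and write $[s_\kappa]$ for `the coefficient of $s_\kappa$ in'. The proof of
Theorem~B consists of three equalities:
\begin{align}
p(\beta[n],(m),\kappa[mn])
&=[s_\kappa]\ s_{\beta[n]}(1,M)\prod_{i=1}^{mn}(1-x_i)\tag{a}\\
&=[s_\kappa]\ s_\beta(M)\prod_{u\in M,\ \deg u\ge2}\frac1{1-u}\tag{b}\\
&=\sum_{\substack{(\gamma,\epsilon)\in\MP_b(r)\\ \gamma_1,\,\epsilon_1\le m}}
\langle G_{\beta,\gamma}H_\epsilon,s_\kappa\rangle.\tag{c}
\end{align}
Step (a) removes the first row of $\kappa[mn]$, step (b) removes the first row
of $\beta[n]$, and step (c) multiplies out. Section~2 lists the textbook facts
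we need and identifies $\langle G_{\beta,\gamma}H_\epsilon,s_\kappa\rangle$
with the inner sum in \eqref{eq:main}. Section~3 contains the lemma and the
proofs of both theorems. Section~4, on which the proofs do not depend, gives an
example and shows that the bounds are sharp.

\section{Symmetric functions and wreath products}

\subsection{Schur polynomials}
References in this section are to \cite[Chapter~I]{Macdonald}. If
$\ell(\lambda)\le d$ then
\begin{equation}\label{eq:bialt}
s_\lambda(y_1,\ldots,y_d)\prod_{i<j}(y_i-y_j)
=\det\bigl(y_i^{\lambda_j+d-j}\bigr)_{1\le i,j\le d}.
\end{equation}
These polynomials form a basis of the symmetric polynomials in $d$ variables,
and $s_\lambda(y_1,\ldots,y_d)=0$ if $\ell(\lambda)>d$ (\S3). So when
$\ell(\kappa)\le d$, the coefficient $[s_\kappa]$ is defined on symmetric power
series in $d$ variables. It depends only on the component of degree $|\kappa|$,
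and $[s_\kappa]f(y_1,\ldots,y_d)=\langle f,s_\kappa\rangle$ for any symmetric
function~$f$. With $h_e=s_{(e)}$, we have for disjoint finite sets of variables
(\S\S2 and~5)
\begin{equation}\label{eq:expand}
s_\beta(Y_1\cup\cdots\cup Y_m)=\sum_{\beta^1,\ldots,\beta^m}
c^\beta_{\beta^1,\ldots,\beta^m}\prod_{i=1}^m s_{\beta^i}(Y_i),
\qquad
\prod_{y\in Y}\frac1{1-y}=\sum_{e\ge0}h_e(Y).
\end{equation}

\subsection{Plethysm and induced modules}
The plethysm $f\circ h_i$ is obtained by substituting the monomials of degree
$i$ for the variables of $f$ (\S8). The characteristic map sends $\Sp^\lambda$
to $s_\lambda$ and induced outer tensor products to products (\S7). For
$\pi\vdash c$ it sends
$\bigl(\Inf_{\W_c}^{\W_i\wr\W_c}\Sp^\pi\bigr)\ind^{\W_{ic}}$ to
$s_\pi\circ h_i$ (Appendix~A, \S6). Following \cite[\S10]{BPW}, put
\[
G_{\beta,\gamma}=\sum_{\beta^i\vdash c_i}c^\beta_{\beta^1,\beta^2,\ldots}
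\prod_{i}s_{\beta^i}\circ h_i,
\qquad
H_\epsilon=\prod_{j}h_{e_j}\circ h_j .
\]
These are homogeneous of degrees $|\gamma|$ and $|\epsilon|$. By the properties
just quoted and transitivity of induction, the inner sum in \eqref{eq:main} is
$\langle G_{\beta,\gamma}H_\epsilon,s_\kappa\rangle$.

\section{Removing first rows}

\subsection{A determinant expansion}

\begin{lem}\label{lem:row}
Let $\lambda[N]$ be a partition and let $y=(y_1,\ldots,y_d)$, where
$d\ge\ell(\lambda)$. Then
\[
s_{\lambda[N]}(1,y)\prod_{i=1}^d(1-y_i)
=s_\lambda(y)+\sum_{j=1}^d(-1)^js_{\lambda^{(j)}}(y),
\]
where
$\lambda^{(j)}=(N-|\lambda|+1,\lambda_1+1,\ldots,\lambda_{j-1}+1,
\lambda_{j+1},\ldots,\lambda_d)$. Each of the partitions $\mu=\lambda^{(j)}$
satisfies
\begin{equation}\label{eq:big}
\mu_1>N-|\lambda|\qquad\text{and}\qquad|\mu|>N-\lambda_1.
\end{equation}
\end{lem}

\begin{proof}
Set $y_0=1$ and $\lambda_0=N-|\lambda|$. By \eqref{eq:bialt} in $d+1$
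variables,
\[
s_{\lambda[N]}(1,y)\prod_{i=1}^d(1-y_i)\prod_{1\le i<j\le d}(y_i-y_j)
=\det\bigl(y_i^{\lambda_j+d-j}\bigr)_{0\le i,j\le d}.
\]
Expand the determinant along row $0$, whose entries are all $1$. The minor that
omits column $j$ is the determinant in \eqref{eq:bialt} for $\lambda$ if $j=0$,
and for $\lambda^{(j)}$ if $j\ge1$. Dividing by
$\prod_{1\le i<j\le d}(y_i-y_j)$ gives the identity. The inequalities hold
because $\lambda^{(j)}$ has first part $N-|\lambda|+1$ and size
$N-\lambda_j+j$.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
Let $x=(x_1,\ldots,x_{mn})$, let $M_i$ be the set of monomials of degree $i$ in
$x$, and let $M=M_1\cup\cdots\cup M_m$. We verify the equalities (a), (b)
and~(c).

\smallskip
(a) Every partition of $mn$ has the form $\lambda[mn]$, so we may write
$s_{\beta[n]}\circ h_m=\sum_\lambda a_\lambda s_{\lambda[mn]}$, where
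$|\lambda|+\lambda_1\le mn$ in each term. We want $a_\kappa$. Evaluate at
$(1,x)$. The monomials of degree $m$ in $(1,x)$ are $1$ and the elements of
$M$, each occurring once, so
\[
s_{\beta[n]}(1,M)=\sum_\lambda a_\lambda\,s_{\lambda[mn]}(1,x).
\]
Multiply by $\prod_i(1-x_i)$ and apply Lemma~\ref{lem:row} to each term on the
right. By \eqref{eq:big}, every $\mu=\lambda^{(j)}$ has
\[
|\mu|+\mu_1>2mn-(|\lambda|+\lambda_1)\ge mn\ge|\kappa|+\kappa_1,
\]
and so $\mu\ne\kappa$. The coefficient of $s_\kappa$ is therefore $a_\kappa$.

\smallskip
(b) Since $|M|\ge mn>\ell(\beta)$, we may apply Lemma~\ref{lem:row} to
$\beta[n]$, substituting the elements of $M$ for $y$. These elements have
positive degree, so by \eqref{eq:big} each $s_{\beta^{(j)}}(M)$ involves only
monomials of degree greater than $n-\beta_1\ge r$. Hence, as power series in
$x$,
\[
s_{\beta[n]}(1,M)\equiv s_\beta(M)\prod_{u\in M}\frac1{1-u}
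\qquad\text{modulo terms of degree greater than $r$.}
\]
Multiplication by $\prod_i(1-x_i)$ cancels the factors with $u\in M_1$.

\smallskip
(c) We have $f(M_i)=(f\circ h_i)(x)$ for every symmetric function $f$. Thus
\eqref{eq:expand} gives
\[
s_\beta(M)=\sum_\gamma G_{\beta,\gamma}(x),
\qquad
\prod_{j=2}^m\prod_{u\in M_j}\frac1{1-u}
=\prod_{j=2}^m\sum_{e_j\ge0}(h_{e_j}\circ h_j)(x)=\sum_\epsilon H_\epsilon(x).
\]
In the first sum we have grouped terms by the sizes $c_i=|\beta^i|$, which add
up to $b$, so $\gamma$ runs over the partitions with exactly $b$ parts, all at
most $m$. In the last sum $\epsilon$ runs over the partitions with all parts in
$\{2,\ldots,m\}$. Only the products with $|\gamma|+|\epsilon|=r$ contribute to
$[s_\kappa]$. This proves (c), whose right-hand side is the restricted form of
\eqref{eq:main} by Section~2.2.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $(\gamma,\epsilon)\in\MP_b(r)$. Since $\gamma$ has $b$ parts, each part of
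$\epsilon$ is at most $r-b$ and each part of $\gamma$, if there are any, is at
most $r-b+1$. So when $m\ge r-b+[\beta\ne\varnothing]$ the restriction in
Theorem~B excludes no pair.
\end{proof}

\section{An example and the sharpness of the bounds}

\begin{eg}
Let $\beta=(2,1)$ and $r=5$. The pairs in $\MP_3(5)$ are
$((3,1,1),\varnothing)$, $((2,2,1),\varnothing)$ and $((1^3),(2))$. The
corresponding products $G_{\beta,\gamma}H_\epsilon$ are $h_3h_1^2$, $h_2^2h_1$
and $s_{(2,1)}h_2$, with sum
\[
2s_{(5)}+5s_{(4,1)}+4s_{(3,2)}+3s_{(3,1,1)}+2s_{(2,2,1)}.
\]
The coefficients are the values of $p((n-3,2,1),(m),\kappa[mn])$ for $m\ge3$
and $n\ge7$, in agreement with \cite[\S10.1]{BPW}. For $m=2$ and $n\ge7$,
Theorem~B says to discard $h_3h_1^2$, which leaves
$s_{(5)}+3s_{(4,1)}+3s_{(3,2)}+2s_{(3,1,1)}+2s_{(2,2,1)}$.
\end{eg}

The bounds in Theorem~A are shown to be sharp in \cite[\S11]{BPW} when $\beta$
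has at most one part. The proof above shows this for every $\beta$.

\begin{cor}
Let $\beta\vdash b$, let $r>\max(b,1)$ and let
$\kappa=(\beta_1+r-b,\beta_2,\beta_3,\ldots)$. Put
$m_0=r-b+[\beta\ne\varnothing]$ and $n_0=r+\beta_1$. Suppose that $\kappa[mn]$
is a partition and that either
\begin{itemize}
\item[(i)] $m\ge m_0$ and $n=n_0-1$, or
\item[(ii)] $m=m_0-1$ and $n\ge n_0$.
\end{itemize}
Then $p(\beta[n],(m),\kappa[mn])$ is strictly less than the stable value
\eqref{eq:main}.
\end{cor}

\begin{proof}
In both cases $n\ge b+\beta_1$, so $\beta[n]$ is a partition.

(i) Only step (b) used the hypothesis on $n$. When $n=n_0-1$ we have
$\beta^{(1)}=\kappa$ and $|\beta^{(j)}|>r$ for $j\ge2$. So in degrees at most
$r$, step (b) acquires just one further term, the lowest component
$-s_\kappa(x)$ of $-s_\kappa(M)$. The coefficient drops by exactly $1$.

(ii) Exactly one pair is excluded in Theorem~B. If $\beta=\varnothing$ it is
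$(\varnothing,(r))$, which contributes $\langle h_r,s_{(r)}\rangle=1$ to
\eqref{eq:main}. Otherwise it is $((r-b+1,1^{b-1}),\varnothing)$, which
contributes $\sum_\pi\langle h_{r-b+1}s_\pi,s_\kappa\rangle$, where $\pi$ runs
over the partitions obtained by removing one box from $\beta$. Each
$\kappa/\pi$ is a horizontal strip, so each summand is $1$ by Pieri's rule.
\end{proof}

\end{document}
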